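\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{Escaping Orbits for Outer Billiards on Lattice Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$\medskip}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}

\begin{document}
\maketitle

\begin{abstract}
Outer billiards on a lattice polygon has only periodic orbits. We show that this fails badly in higher dimensions. For $n \geq 2$, every convex body in $\R^{2n}$ is a limit of rational polytopes for which an open set of orbits tends to infinity, the $k$th point having size about $\sqrt k$. We also give a lattice polytope with $4n+2$ vertices for which a positive proportion of all points escape.
\end{abstract}

\section{Introduction}

This paper answers the Moser--Neumann question for lattice polytopes. In every even dimension greater than $2$ we find lattice polytopes having an open set of outer billiards orbits that go to infinity. After rescaling, such polytopes approximate every convex body.

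Give $\R^{2n}$ its standard symplectic form $\omega$. For a convex body $K$ and a point $x$ outside it, look for a point $v \in K$ such that
\begin{equation}
\label{tangent}
\omega(x-v,u-v) \geq 0 \qquad \hbox{for all } u \in K.
\end{equation}
When there is exactly one such $v$, put $T(x)=2v-x$. For $n=1$ this is Neumann's outer billiards map [{\bf N}]. For larger $n$ the segment from $x$ to $v$ follows the characteristic direction of a support hyperplane, and $T$ is the map introduced by Tabachnikov [{\bf T}]. The Moser--Neumann question [{\bf M}] asks whether $T$ can have an unbounded orbit.

In the plane, rational polygons are stable. Vivaldi and Shaidenko [{\bf VS}], Ko\l odziej [{\bf Ko}], and Gutkin and Sim\'anyi [{\bf GS}] proved that all their orbits are periodic. Schwartz [{\bf S1}], [{\bf S2}] found unbounded orbits for irrational kites. These orbits lie on countably many lines. His plaid model [{\bf S3}], [{\bf S4}] describes their coarse shape, and it also displays the rational stability, since at a rational parameter each of its loops is trapped in a block. Among curved tables, Dolgopyat and Fayad [{\bf DF}] found an open set of escaping orbits for the half disk. Sorrentino [{\bf So}] found escaping orbits for $C^1$-generic centrally symmetric tables.

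Much less is known for $n \geq 2$. A product of planar tables has the product dynamics, which gives nothing new for lattice polygons. Albers, Chavez Caliz and Tabachnikov [{\bf ACT}] proved that $|T^kx|=O(\sqrt k)$ for smooth, positively curved tables, and they expect the true growth to be much slower. We know of no earlier lattice polytope with an unbounded orbit.

Say that $x$ {\it escapes\/} if its forward orbit is defined and there is a constant $C$ with
$$C^{-1}\sqrt k \leq |T^kx| \leq C\sqrt k$$
for all large $k$. Our first result is an explicit example.

\begin{theorem}[Chain]
\label{chain}
For each $n \geq 2$ there is a lattice polytope in $\R^{2n}$, with $4n+2$ vertices, whose escaping points have positive lower density in $\R^{2n}$.
\end{theorem}

Our main result says that escape has nothing to do with the rough shape of the table.

\begin{theorem}[Density]
\label{density}
Let $n \geq 2$ and let $K \subset \R^{2n}$ be any convex body. Arbitrarily close to $K$ in the Hausdorff metric there is a polytope with rational vertices whose escaping points contain an open set of infinite volume.
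\end{theorem}

The map $T$ commutes with scaling, so each of these polytopes has a lattice copy with the same dynamics. Both theorems are false for $n=1$.

The paper does not settle the central planar problem, whether almost every convex polygon has unbounded orbits (see [{\bf S6}]). Nor does it settle the same problem for almost every polytope. Our tables are dense, but they satisfy exact equations.

In \S 2 we prove the Chain Theorem by a direct calculation. In \S 3 we build {\it tracks}, closed polygons which distant orbits follow. Tracks are piecewise linear closed characteristics, like those studied by Chaidez and Hutchings [{\bf CH}], and they are discrete versions of orbits of the flow at infinity in [{\bf ACT}]. In \S 4 we describe how an orbit turns a corner of a track. This bookkeeping extends that of the planar pinwheel map [{\bf S5}].

In \S 5 we prove the Pump Lemma, the main new tool. It says that a small cluster of extra vertices at one corner can steer an orbit and change its size by a prescribed amount. In \S 6 we use two pumps to close up an orbit which grows by a fixed amount on each trip around the track. Such an orbit is an accelerator mode in the sense of Chirikov [{\bf C}], as are the orbits in [{\bf DF}].

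\section{The Chain Polytopes}

\subsection{Basic Definitions}

\noindent
{\bf Winners:\/}
Let $V$ be a finite set and let $K$ be its convex hull. A point $v \in V$ {\it wins at\/} $x$ if
$$\omega(x-v,u-v)>0 \qquad \hbox{for all } u \in V-\{v\}.$$
In this case $v$ is a vertex of $K$. The identity $\omega(x-v,u-v)=-\omega(x-u,v-u)$ shows that $v$ is the only solution of (\ref{tangent}). Hence $T(x)=2v-x$. The set of points where $v$ wins is open and convex. Every reflection in this paper is in a winner.

\medskip
\noindent
{\bf Steps:\/}
Suppose that $v$ wins at $x$ and $w$ wins at $2v-x$. Then $T^2x=x+2d$, where $d=w-v$. We call this move a {\it step}, with {\it pair\/} $(v,w)$ and {\it velocity\/} $d$. In terms of the midpoint $z=x+d$ of the step, the two winning conditions read
\begin{equation}
\label{legal}
\omega(z-w,u-v)>0 \quad (u \neq v), \qquad
\omega(z-v,w-u)>0 \quad (u \neq w).
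\end{equation}
So, far from $K$, the point $v$ nearly minimizes $\omega(x,\cdot)$ on $V$, and $w$ nearly maximizes it.

\subsection{The Polytope}

Let $e_1,f_1,\dots,e_n,f_n$ be the standard basis, with $\omega(e_i,f_i)=1$. Put $e_0=0$ and
$$A_{2i-1}=e_i-e_{i-1}, \qquad A_{2i}=f_i, \qquad A_0=-(A_1+\dots+A_{2n}).$$
We take the indices mod $2n+1$. Then $\omega(A_j,A_{j+1})=1$ for all $j$, and $\omega(A_i,A_j)=0$ unless $i$ and $j$ are adjacent. This is the familiar intersection pattern of a closed chain of curves on a surface of genus $n$. The {\it chain polytope\/} is the convex hull of the points $\pm A_j$.

By central symmetry the map $S=-T$ satisfies $S^k=\pm T^k$, so we may study $S$. We have $S(x)=x+2A_j$ provided that
$$\omega(x+A_j,A_j-u)>0$$
for every other point $u=\pm A_i$. Use the coordinates $y_j=\omega(x,A_j)$, which are subject only to $\sum y_j=0$. The conditions above hold if
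\begin{equation}
\label{lead}
y_j-y_{j+1}>1, \qquad y_j-y_{j-1}>-1, \qquad y_j+y_{j \pm 1}>1,
\end{equation}
and $y_j>|y_i|$ for $i \neq j,j \pm 1$. In this situation we say that $j$ {\it leads}. The map $S$ then subtracts $2$ from $y_{j-1}$, adds $2$ to $y_{j+1}$, and fixes the other coordinates.

\subsection{Proof of the Chain Theorem}

Assume that no difference $y_j-y_{j-1}$ is an odd integer. Define
$$\alpha_j \in (-1,1), \qquad \alpha_j \equiv y_j-y_{j-1} \pmod 2, \qquad
\sigma=\alpha_0+\dots+\alpha_{2n}.$$
These numbers are constant along orbits. The set where $\sigma>0$ is invariant under a lattice of translations. It has nonempty interior, because it contains a neighborhood of a point with all $\alpha_j=2/(2n+1)$.

Let $\Omega$ be the open cone
$$y_0>|y_i| \quad (i \neq 0), \qquad y_{-1}+y_1>0.$$
Since $n \geq 2$, this cone contains the point with $y_0=1$, $y_{\pm 1}=\frac 12-\frac{1}{2n-1}$, and all other coordinates $-\frac{2}{2n-1}$. The Chain Theorem therefore follows from the next lemma.

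\begin{lemma}
There is a constant $C$ such that every $x \in \Omega$ with $\sigma>0$, at distance more than $C$ from $\partial \Omega$, escapes.
\end{lemma}

\startproof
We claim that $0,1,2,\dots$ lead in turn, and that $j$ leads until $y_{j+1}-y_j=\alpha_{j+1}$. We first compute the orbit assuming this, and then check the inequalities.

If $C$ is large then $0$ leads until $y_1-y_0=\alpha_1$. For $j \geq 1$, write the coordinates at the moment when $j$ takes the lead as
$$y_j=L_j, \qquad y_{j-1}=L_{j-1}, \qquad y_i=\ell_i \quad (j-2n \leq i \leq j-2).$$
While $j$ leads, $y_{j+1}=y_{j-2n}$ climbs from $\ell_{j-2n}$ to $L_{j+1}$, and $y_{j-1}$ falls by the same amount. Hence
\begin{equation}
\label{recur}
L_{j+1}=L_j+\alpha_{j+1}, \qquad
\ell_{j-1}=\ell_{j-2n}-\alpha_j-\alpha_{j+1}.
\end{equation}
Let $q=(2n-1)(2n+1)$. The sequence $\alpha_j$ has period $2n+1$, which is prime to $2n-1$. So (\ref{recur}) gives
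\begin{equation}
\label{growth}
L_{j+q}=L_j+(2n-1)\sigma, \qquad \ell_{i+q}=\ell_i-2\sigma.
\end{equation}

The first two inequalities in (\ref{lead}) hold throughout the $j$th turn because $|\alpha_j|<1$ and $|\alpha_{j+1}|<1$. The remaining conditions hold provided that
\begin{equation}
\label{safe}
L_j>|\ell_i|+1 \qquad (j-2n \leq i \leq j-1).
\end{equation}
At the start of the first turn, $L_1$ is within $1$ of the initial value of $y_0$, and $\ell_{-1}$ is within $1$ of the initial value of $y_{-1}+y_1-y_0$. The other $\ell_i$ are initial coordinates. During $q$ turns, all these quantities change by an amount bounded in terms of $n$. So (\ref{safe}) holds for $1 \leq j \leq q$ if $C$ is large. Since $2n-1>2$, Equation \ref{growth} extends (\ref{safe}) to all $j$. This proves the claim.

By (\ref{growth}), both the length of the $j$th turn and the size of its points are comparable to $j$. Hence $|T^kx|$ is comparable to $\sqrt k$.
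\endproof

\noindent
{\bf Remark:\/}
For $n=2$, we have $\sigma>0$ exactly when $\alpha_1+\dots+\alpha_4>1$. So at least $77/384$ of the cone $\Omega$ escapes.

\section{Tracks}

\subsection{The Definition}

Let $V$ be a finite set. A {\it maximizer at\/} $y$ is a point of $V$ where $\omega(y,\cdot)$ is largest. {\it Minimizers\/} are defined in the same way.

\medskip
\noindent
{\bf Tracks:\/}
Let $\Gamma$ be a closed oriented polygon such that $-\Gamma$ either equals $\Gamma$ or shares no corner with it. Suppose that each edge $I$ of $\Gamma \cup -\Gamma$ has a {\it label\/} $w(I) \in V$. Put $v(I)=w(-I)$ and $d(I)=w(I)-v(I)$. We call $\Gamma$ a {\it track\/} if the following hold.
\begin{enumerate}
\item At interior points of $I$, the only maximizer is $w(I)$.
\item At a corner, the only maximizers are the labels of the two adjacent edges.
\item The edge $I$ points in the direction of $d(I)$, and $\omega(y,d(I))=1$ for $y \in I$.
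\end{enumerate}
The first condition amounts to saying that $w(I)$ is the only common maximizer at the two ends of $I$.

We list the corners of $\Gamma$ as $N_j$, for $j \in \Z$. Edge $j$ runs from $N_j$ to $N_{j+1}$, and we write $v_j,w_j,d_j$ for its data. Thus $N_{j+1}=N_j+m_jd_j$ with $m_j>0$. Let $p$ be the least positive integer such that
$$N_{j+p}=\epsilon N_j \quad \hbox{for all } j, \qquad \epsilon=\pm 1.$$
When $\epsilon=-1$ we have $(v_{j+p},w_{j+p})=(w_j,v_j)$.

\medskip
\noindent
{\bf Two Kinds of Corners:\/}
The corner $N_j$ is {\it ordinary\/} if $v_{j-1} \neq v_j$ and $w_{j-1} \neq w_j$. It is {\it flat\/} if $v_{j-1}=v_j$ and
$$d_{j-1}=d+bN_j, \qquad d_j=d-bN_j$$
for some vector $d$ and some $b>0$. The two edges at a flat corner lie in the plane spanned by $N_j$ and $d$.

\begin{lemma}[Track]
\label{track}
Every convex body is a limit of convex hulls of finite sets $V \subset \Q^{2n}$ with the following property. The set $V$ has a track with rational corners, in which $N_{-1}$ and $N_0$ are flat and $N_1,\dots,N_{p-2}$ are ordinary. Each of $w_{-2},w_{-1},w_0$ labels just one edge.
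\end{lemma}

We prove this in the next two sections.

\subsection{Discretizing a Closed Characteristic}

We may assume that $K$ is smooth and has positive curvature. Let $h(y)$ be the maximum of $\omega(y,\cdot)$ on $K$, and let $W(y) \in \partial K$ be the point where it is attained. Then $dh_y=\omega(\cdot,W(y))$. Define
$$H(y)=h(y)+h(-y), \qquad X(y)=W(y)-W(-y),$$
$$g(y)=\frac{h(y)-h(-y)}{2}, \qquad c(y)=\frac{W(y)+W(-y)}{2}.$$
We have $dH_y=\omega(\cdot,X(y))$ and $dg_y=\omega(\cdot,c(y))$. So $X$ spans the characteristic direction of the smooth convex hypersurface $\Sigma=\{H=1\}$, and $\omega(y,X(y))=1$ on $\Sigma$. Positive curvature gives a constant $c_0>0$ with
\begin{equation}
\label{strong}
h(y)-\omega(y,W(N)) \geq c_0|y-N|^2 \qquad (y,N \in \Sigma).
\end{equation}

Weinstein [{\bf W}] and Rabinowitz [{\bf R}] proved that every smooth compact strictly convex hypersurface in $\R^{2n}$ carries a closed characteristic. So $X$ has a periodic orbit $\gamma \subset \Sigma$. As $X$ is odd, either $-\gamma$ is disjoint from $\gamma$, or else $y \mapsto -y$ shifts $\gamma$ by half its period. Cut $\gamma$ into an even number of arcs of equal duration $\delta$, and let $\Gamma$ be the inscribed polygon.

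\begin{lemma}
For small $\delta$, the polygon $\Gamma$ is a track for a set within $O(\delta)$ of $\partial K$. Distinct edges have distinct labels, and the maximum of $\omega(N,\cdot)$ at each corner $N$ is $h(N)$.
\end{lemma}

\startproof
Let $I=[N,N']$ be an edge of $\Gamma \cup -\Gamma$. Put
\begin{equation}
\label{velocity}
d(I)=\frac{N'-N}{\omega(N,N')}=X(N)+O(\delta).
\end{equation}
Let $c(I)$ be the point nearest to $c(N)$ which satisfies
\begin{equation}
\label{center}
\omega(N,c(I))=g(N), \qquad \omega(N',c(I))=g(N').
\end{equation}
The point $c(N)$ satisfies the first equation exactly and the second up to $O(\delta^2)$. The vectors $N$ and $(N'-N)/\delta$ are uniformly independent. Hence $c(I)=c(N)+O(\delta)$. Define
\begin{equation}
\label{label}
w(I)=c(I)+\tfrac 12 d(I)=W(N)+O(\delta).
\end{equation}
We have $c(-I)=c(I)$ and $d(-I)=-d(I)$. So $w(I)-w(-I)=d(I)$, and the third track condition holds.

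Consider the function $F(y)=h(y)-\omega(y,w(I))$ on $\gamma \cup -\gamma$. It vanishes at $N$ and $N'$, since $h=g+\frac 12$ on $\Sigma$. It is $O(\delta)$-close, in the $C^2$ norm, to the left side of (\ref{strong}). Therefore, for small $\delta$, it is strictly convex along an arc of fixed length centered at $N$, and positive off that arc. So $F>0$ at every corner other than $N$ and $N'$. This gives the other assertions.
\endproof

Next we make the data rational. Move the corners to nearby rational points, and replace the numbers $g(N)$ by nearby rationals, keeping the symmetry under $N \mapsto -N$. Define $d(I)$ by (\ref{velocity}), let $c(I)=c(-I)$ be a nearby rational solution of the new equations (\ref{center}), and define $w(I)$ by (\ref{label}). The two labels at each corner remain tied, and the strict inequalities persist.

Finally, add to $V$ finitely many rational points from the interior of $K$, whose convex hull is close to $K$. If the rational perturbation was small enough, these points are never maximizers on the track. So the hull of $V$ approximates $K$.

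\subsection{Making Flat Corners}

Choose an edge $[N,N']$ of $\Gamma$, with data $v,w$. In the plane spanned by $N$ and $N'$, choose rational points $P_1,P_2$ very near the trisection points of the edge, so that $N,P_1,P_2,N'$ is a strictly convex chain bulging away from the origin. Replace the edge by this chain, and its opposite by the opposite chain.

Give each of the three new edges the velocity $d$ from (\ref{velocity}) and the label $v+d$. Give the three opposite edges the label $v$. In $V$, replace $w$ by the three new labels, which are close to $w$.

The line containing a new edge is $\{\omega(\cdot,d)=1\}$. By convexity, the other two points of the chain have $\omega(\cdot,d)<1$. So at each point of the chain, the new labels compare with each other as they should. The first one takes the value $\omega(N,v)+1=\omega(N,w)$ at $N$, so the tie at $N$ is preserved. The same holds at $N'$. All other conditions are strict inequalities which held before the change. Hence we still have a track.

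The two velocities at $P_i$ lie in our plane and have the same pairing with $P_i$. So they differ by a multiple of $P_i$, and convexity gives the sign required for a flat corner. Renumbering so that $P_1=N_{-1}$ and $P_2=N_0$ completes the proof of the Track Lemma.

\subsection{Room for Extra Vertices}

From now on we fix a track as in the Track Lemma. The edges $-2,-1,0$ have a common point $v=v_{-2}=v_{-1}=v_0$, and they lie in a common symplectic plane $\Pi$. Let $\xi$ be the $\omega$-complement of $\Pi$. It is a rational symplectic subspace of dimension $2n-2$.

\begin{lemma}
\label{room}
Let $N$ be $N_{-1}$ or $N_0$, with velocities $d \pm bN$. For all small $\varepsilon>0$, each point
\begin{equation}
\label{extra}
v+d+aN+u, \qquad |a|<b, \quad u \in \xi, \quad |u| \leq \varepsilon,
\end{equation}
ties for the maximum at $N$, and falls strictly below the maximum at every other corner of $\Gamma \cup -\Gamma$.
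\end{lemma}

\startproof
The tie at $N$ holds because $\omega(N,aN+u)=0$. The previous corner has the form $N-m(d+bN)$ with $m>0$. There, our point trails the label $v+d+bN$ by $m(b-a)$. At the next corner it trails $v+d-bN$ by $m'(b+a)$, with $m'>0$. At any other corner, the whole segment between these two labels is strictly below the maximum, and our point is within $\varepsilon$ of that segment.
\endproof

\section{Turning a Corner}

\subsection{Lanes and Passages}

\noindent
{\bf Lanes:\/}
A {\it lane\/} on edge $j$ is a progression $x+2\Z d_j$. Its {\it energy\/} is $\omega(x-v_j,d_j)$. Its {\it offset\/} is the component of $x-v_j$ in the $\omega$-complement of the plane spanned by $N_j$ and $d_j$. Translating a lane by $\lambda N_j$ or $\lambda N_{j+1}$ adds $\lambda$ to its energy and preserves its offset.

\medskip
\noindent
{\bf Passages:\/}
A {\it passage\/} at $N_j$ is a finite sequence of moves $x \mapsto x+2(w-v)$ with these properties.
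\begin{itemize}
\item In each move, $v$ is a minimizer and $w$ is a maximizer at $N_j$.
\item The first inequality in (\ref{legal}) holds for every other minimizer $u$ at $N_j$, and the second holds for every other maximizer.
\item The first move uses $(v_{j-1},w_{j-1})$ and the last move uses $(v_j,w_j)$.
\end{itemize}
The passage {\it joins\/} the lane through its first point to the lane through its last point.

Translate a passage by $\lambda N_j$. The inequalities we have required do not change. The left sides of the remaining inequalities in (\ref{legal}) tend to $+\infty$ with $\lambda$. So for large $\lambda$ we get an orbit segment of $T^2$, and all the inequalities hold with a margin independent of $\lambda$.

\medskip
\noindent
{\bf Generic Points:\/}
Let $\Lambda$ be a rational lattice containing $V$. Call $x$ {\it generic\/} if $\omega(x,c) \notin \omega(\Lambda,c)+\Z$ whenever $c$ is $N_{-1}$, $N_0$, or a nonzero difference of points of $V$. This excludes a locally finite family of hyperplanes, so generic rational points are dense. The condition is invariant under $x \mapsto \pm x+\lambda$ for $\lambda \in \Lambda$. We call a lane generic if its points are.

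\subsection{Ordinary Corners}

\begin{lemma}
\label{ordinary}
Let $N_j$ be ordinary. Each generic lane on edge $j-1$ is joined by a passage to a generic lane on edge $j$. There is a constant $C$, depending only on the track, such that the energies of the two lanes differ by at most $C$, and their offsets $\zeta^-,\zeta^+$ satisfy
$$|\zeta^+| \leq C(|\zeta^-|+1), \qquad |\zeta^-| \leq C(|\zeta^+|+1).$$
\end{lemma}

\startproof
Put $e=w_j-w_{j-1}$ and $f=v_{j-1}-v_j$. Both pair to zero with $N_j$. The first track condition, applied on each side of $N_j$, shows that $\omega(d,e)>0$ and $\omega(d,f)>0$ for $d=d_{j-1}$ and $d=d_j$. The same then holds for the two mixed velocities
$$d_{j-1}+e=d_j-f, \qquad d_{j-1}+f=d_j-e.$$
So every possible move increases both $\omega(x,e)$ and $\omega(x,f)$ by a definite amount.

The rule for a passage selects $v=v_j$ or $v=v_{j-1}$ according as $\omega(x-v_j,f)$ is positive or negative. It then selects $w_j$ or $w_{j-1}$ according to the sign of $\omega(x-2v+w_j,e)$. At generic points there are no ties. Choose $C_1$ so that the old pair is used when $\omega(x,e)$ and $\omega(x,f)$ are both below $-C_1$, and the new pair is used when both are above $C_1$. Start far back on the given lane and follow the rule. We eventually reach the second situation, and so we get a passage.

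The choice of $w$ can change only while $\omega(x,e)$ is bounded, and this lasts for a bounded number of moves. Each such change alters the quantity $\omega(x,\hbox{velocity})$ by $\pm\omega(x,e)$. The same goes for $v$ and $f$. So the energy changes by a bounded amount.

Translate along $N_j$ so that both energies are bounded. Let $x^-$ be the last point at which both functions are below $-C_1$, and let $x^+$ be the first at which both are above $C_1$. At each of these points one of the two functions is bounded. This forces $|x^\pm|=O(|\zeta^\pm|+1)$. Since both functions increase steadily, the number of moves from $x^-$ to $x^+$ is $O(|x^-|+1)$, and it is also $O(|x^+|+1)$. The offset bounds follow.
\endproof

\section{The Pump Lemma}

\subsection{The Statement}

Let $N$ be one of the two flat corners, with velocities $d \pm bN$. A lane on either adjacent edge has a {\it phase}, the number $\omega(N,x-v)$ mod $2$. The lane is determined by its phase, its energy, and its offset, which lies in $\xi$. Fix $\varepsilon$ as in Lemma \ref{room}.

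\begin{lemma}[Pump]
\label{pump}
Let $G>0$, and let $\zeta^-,\zeta^+ \in \xi$ satisfy $\omega(\zeta^-,\zeta^+) \neq 0$. There is a number $\rho>0$ such that the following holds for all $Z>1/\rho$. Take rational lanes on the incoming and outgoing edges at $N$. Assume that
\begin{itemize}
\item they have the same phase, which is not an odd integer;
\item their energies differ by at most $G$;
\item their offsets are within $\rho Z$ of $Z\zeta^-$ and $Z\zeta^+$ respectively.
\end{itemize}
Then we can add to $V$ finitely many rational points of the form (\ref{extra}) so that some passage at $N$ joins the two lanes.
\end{lemma}

The lemma allows $G$ to be large and $\varepsilon$ small. A change between two nearby vertices can supply only a little energy. So we make the offset circle the origin many times, using fresh vertices on each circuit, and we collect a little energy at each of its corners.

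\subsection{Paths}

Write $x-v=RN+td+\zeta$ with $\zeta \in \xi$, so that $t=\omega(N,x-v)$. Denote the point $v+d+aN+u$ by $(a,u)$. A move with $w=(a,u)$ adds $(2a,2,2u)$ to $(R,t,\zeta)$. The only minimizer at $N$ is $v$. By (\ref{legal}), the move is allowed exactly when $(a,u)$ is the unique maximizer of
$$-ta+\omega(\zeta,u)$$
among the maximizers at $N$, where $(t,\zeta)$ is taken at the midpoint of the move.

A {\it path\/} consists of times $t_1<\dots<t_r$, pairs $(a_i,u_i)$ for $i=0,\dots,r$, and a continuous function $\zeta(t)$ with derivative $u_i$ on $(t_i,t_{i+1})$. Here $t_0=-\infty$ and $t_{r+1}=\infty$. We require
$$(a_0,u_0)=(b,0), \qquad (a_r,u_r)=(-b,0).$$
Define the {\it scores\/} $\Phi_i$, the {\it kicks\/} $\kappa_i$, and the numbers $B_i$ by
$$\Phi_i(t)=-ta_i+\omega(\zeta(t),u_i), \qquad \kappa_i=\Phi_i(t_i)-\Phi_{i-1}(t_i),$$
$$B_i=a_{i-1}-a_i+\omega(u_{i-1},u_i).$$
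Differentiating, we find
\begin{equation}
\label{slope}
\Phi_i(t)-\Phi_{i-1}(t)=\kappa_i+B_i(t-t_i) \qquad (t_{i-1}<t<t_{i+1}).
\end{equation}
Call the path {\it strict\/} if $B_i>0$ for all $i$, if $|a_i|<b$ for $0<i<r$, and if at each time $t_i$ both $\Phi_{i-1}$ and $\Phi_i$ exceed all the other scores. Strictness is an open condition. It is unchanged when we scale $t$ and $\zeta$ by the same positive factor.

\begin{lemma}
\label{criterion}
Suppose a path is strict, its times are all congruent mod $2$, and $|\kappa_i|<B_i$ for all $i$. Add the points $(a_i,u_i)$ to $V$. Then the path, restricted to $[t_1-2,t_r+2]$, defines a passage. It preserves the phase and changes the energy by $\sum \kappa_i$.
\end{lemma}

\startproof
Consider a move in the $i$th interval. Its midpoint is at least $1$ away from $t_i$ and $t_{i+1}$. By (\ref{slope}), $\Phi_i$ exceeds $\Phi_{i-1}$ and $\Phi_{i+1}$ there. For any other index $l$, the function $\Phi_i-\Phi_l$ is affine on the interval and positive at its finite ends. On the two unbounded intervals it grows toward the infinite end, because $|a_l| \leq b$. So every move is allowed.

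On the $i$th interval, $\omega(x-v,\hbox{velocity})$ is constant and equal to $R+\Phi_i$. It therefore jumps by $\kappa_i$ at time $t_i$.
\endproof

\subsection{The Model Path}

Put $M_0=\zeta^-$ and $M_1=\pm\zeta^+$, choosing the sign so that $\Delta=\omega(M_0,M_1)>0$. Extend by $M_{k+2}=-M_k$. The $M_k$ are the midpoints of the sides of the parallelogram with vertices $\pm M_0 \pm M_1$. For $\zeta$ on the boundary of this parallelogram,
\begin{equation}
\label{side}
\omega(\zeta,M_k) \leq \Delta,
\end{equation}
with equality exactly on the side through $M_{k-1}$.

Choose $s>0$ so small that $\Delta s^2<2b$ and $s|\zeta^\pm|<\varepsilon$. Put $\mu_0=\Delta s^2/8$. Then choose an odd integer $q=2l+1 \geq 3$ with
\begin{equation}
\label{enough}
M_q=\zeta^+, \qquad q\mu_0>G+2b.
\end{equation}

\begin{lemma}
\label{model}
There is a strict path from $\zeta^-$ to $\zeta^+$, with $r=2q+1$, all kicks zero, and all $|u_i|<\varepsilon$. It has $B_i \geq 2\mu_0$ for each of the $q$ even indices $i$. For $c=2l+1$ it has $t_c=0$ and $u_{c-1}=u_c$.
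\end{lemma}

\startproof
Choose speeds
$$s/2 \leq s_1<\dots<s_l=s=s_{l+1}>\dots>s_q \geq s/2,$$
and put $s_0=s_{q+1}=0$. The path has $q$ stages, each made of two intervals. In stage $k$ the point $\zeta$ moves from $M_{k-1}$ to $M_{k-1}+M_k$ with velocity $s_kM_k$, and then on to $M_k$ with velocity $s_kM_{k+1}$. This takes time $2/s_k$. Let $\tau_k$ be the time of arrival at $M_k$, with $\tau_0$ the time of departure from $M_0$. Normalize so that $\tau_l=0$. Then $|\tau_k| \geq 2/s$ for $k \neq l$.

Both intervals of stage $k$ use the same value $a=\beta_k$. We set $\beta_0=b$, $\beta_{q+1}=-b$, and
$$\beta_k-\beta_{k+1}=\frac{\Delta(s_k-s_{k+1})}{\tau_k} \qquad (0 \leq k \leq q,\ k \neq l).$$
These differences are positive. Their sum over $k<l$ is at most $\Delta s^2/2$, and so is their sum over $k>l$. Hence $\beta_l-\beta_{l+1}>0$ as well.

The affine functions $\lambda_k(t)=-t\beta_k+\Delta s_k$ thus have strictly increasing slopes. By construction, $\lambda_k$ and $\lambda_{k+1}$ agree at $\tau_k$, also for $k=l$. So $\lambda_k$ is the only largest one during stage $k$, and at time $\tau_k$ the largest ones are $\lambda_k$ and $\lambda_{k+1}$.

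The scores of $(b,0)$ and $(-b,0)$ are $\lambda_0$ and $\lambda_{q+1}$. By (\ref{side}), a score from stage $k$ is at most $\lambda_k$, with equality exactly when $\zeta$ lies on the side traversed in the direction of its $u$. It follows that at each $t_i$ the two adjacent scores are equal and exceed all the others.

Finally, $B_{2k}=\Delta s_k^2 \geq 2\mu_0$ at a vertex of the parallelogram, and $B_{2k+1}=\beta_k-\beta_{k+1}>0$ at a midpoint.
\endproof

\subsection{Proof of the Pump Lemma}

Mark the data of the model path with a star. Let $\theta$ be the common phase of the two lanes, and let $\eta^-,\eta^+$ be their offsets. We enlarge the model by the factor $Z$ and adjust it in three steps.

\begin{enumerate}
\item Choose $t_i \in \theta+2\Z$ within $1$ of $Zt_i^*$. Since $\theta$ is not odd, $|t_c|<1$.

\item Choose rational $u_2,\dots,u_{r-1} \in \xi$ within $\rho$ of their model values, with $u_{c-1}=u_c$. Define $u_1$ by
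$$\sum_{i=1}^{r-1}(t_{i+1}-t_i)u_i=\eta^+-\eta^-.$$
Let $\zeta(t)$ start at $\eta^-$. It then ends at $\eta^+$.

\item Take a parameter $\mu \in [-\mu_0,\mu_0]$. Prescribe $\kappa_i=\mu$ for even $i$, and $\kappa_i=0$ for odd $i \neq c$. These conditions say that
$$a_i-a_{i-1}=\frac{\omega(\zeta(t_i),u_i-u_{i-1})-\kappa_i}{t_i} \qquad (i \neq c).$$
They determine $a_1,\dots,a_{c-1}$ from $a_0=b$, and $a_c,\dots,a_{r-1}$ from $a_r=-b$.
\end{enumerate}

Recall that $t_i^* \neq 0$ for $i \neq c$, and that $Z>1/\rho$. As $\rho \to 0$, the quantities $t_i/Z$, $\zeta(t_i)/Z$, $u_i$, $a_i$ converge to their model values, uniformly in all the choices. So for small $\rho$ the new path is strict, it has $|u_i| \leq \varepsilon$, and $|\kappa_i|<B_i$ for $i \neq c$. Since $u_{c-1}=u_c$, the remaining kick is $\kappa_c=t_cB_c$. Thus $|\kappa_c|<B_c \leq 2b$, and Lemma \ref{criterion} applies.

The change in energy is $q\mu+\kappa_c$. This is an affine function of $\mu$ with rational coefficients, and by (\ref{enough}) its range contains $[-G,G]$. Hence some rational $\mu$ gives exactly the difference between the energies of the two lanes. For this $\mu$, all the new points are rational. If we start the passage on the incoming lane, it ends with the phase, offset and energy of the outgoing lane. This proves the Pump Lemma.

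\section{The Density Theorem}

\subsection{Closing Up}

Fix a track as in the Track Lemma, and fix a small $\varepsilon$ as in Lemma \ref{room}. Choose a positive integer $L$ with $Lm_j \in 2\Z$ for all $j$. Then
\begin{equation}
\label{period}
L(N_{j+1}-N_j) \in 2\Z d_j.
\end{equation}
We will use the two flat corners to return an orbit to its original lane, displaced by $LN_0$. In this section, {\it bounded\/} means bounded independently of the large parameter $Z$.

Since $n \geq 2$, we can pick a nonzero vector $\zeta_2 \in \xi$. Let ${\cal L}_0$ be the lane on edge $0$ through a generic rational point within distance $1$ of $v+Z\zeta_2$. Its energy is bounded. Applying Lemma \ref{ordinary} at $N_1,\dots,N_{p-2}$, we get passages which join ${\cal L}_0$ successively to generic rational lanes ${\cal L}_1,\dots,{\cal L}_{p-2}$. Define a lane on edge $-2$ by
$${\cal L}_{-2}=\begin{cases}
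{\cal L}_{p-2} & \hbox{if } \epsilon=1,\\
2v_{p-2}-{\cal L}_{p-2} & \hbox{if } \epsilon=-1.
\end{cases}$$
In the second case the reflection preserves the energy and negates the offset. In both cases ${\cal L}_{-2}$ is generic, its energy is bounded, and its offset has size comparable to $Z$. Restricting $Z$ to a sequence tending to infinity, we may assume that this offset, divided by $Z$, converges to some nonzero $\zeta_0 \in \xi$.

As $\xi$ is symplectic, there is a vector $\zeta_1 \in \xi$ with
$$\omega(\zeta_0,\zeta_1) \neq 0, \qquad \omega(\zeta_1,\zeta_2) \neq 0.$$
Let $\theta_{-1} \in (-1,1)$ represent the phase of ${\cal L}_{-2}$ at $N_{-1}$. Let $\theta_0 \in (-1,1)$ represent the phase of ${\cal L}_0$ at $N_0$. These representatives exist because the lanes are generic. Choose a rational point $x$ such that the $\xi$-component of $x-v$ is within $1$ of $Z\zeta_1$, and
$$\omega(N_{-1},x-v)=\theta_{-1}, \qquad \omega(N_0,x-v)=\theta_0.$$
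The vectors $N_{-1}$ and $N_0$ span $\Pi$, so these equations determine the $\Pi$-component of $x-v$ and show that it is bounded. Let ${\cal L}_{-1}$ be the lane on edge $-1$ through $x$. Its energy is bounded.

Now consider the three lanes
$${\cal L}_{-2}, \qquad {\cal L}_{-1}, \qquad {\cal L}_0+LN_0.$$
The first two have the same phase at $N_{-1}$, and the last two have the same phase at $N_0$. Their energies differ by at most a constant $G$ independent of $Z$. Their offsets, divided by $Z$, tend to $\zeta_0,\zeta_1,\zeta_2$. So for large $Z$ the Pump Lemma applies at both flat corners. We fix such a $Z$ and obtain passages joining ${\cal L}_{-2}$ to ${\cal L}_{-1}$, and ${\cal L}_{-1}$ to ${\cal L}_0+LN_0$.

Let $V'$ be the set obtained by adding both clusters of new points to $V$. By Lemma \ref{room}, at the corners $N_{-1},N_0,\dots,N_{p-2}$ each cluster contains no minimizers, and it contains maximizers only at its own corner. Hence all our passages are passages for $V'$. The convex hull $K'$ of $V'$ is a rational polytope within $\varepsilon$ of the convex hull of $V$. It remains to find its escaping orbits.

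\subsection{The Orbit}

The {\it $k$th round\/} is the list of our passages at
$$N_1,\dots,N_{p-2},N_{-1},N_0,$$
in this order, each translated by $kL$ times its own corner. For large $k$, every passage in the round is an orbit segment for $K'$.

By (\ref{period}), each passage ends on the lane where the next one begins. The last passage of round $k$ ends on
$${\cal L}_0+(k+1)LN_0={\cal L}_0+(k+1)LN_1,$$
and this is where round $k+1$ begins. There is one exception, between $N_{p-2}$ and $N_{-1}$ when $\epsilon=-1$. There the two lanes are exchanged by reflection in $v_{p-2}$.

In every case, we can travel from the end of one passage to the start of the next by reflecting alternately in the two points $v_j,w_j$ of the intervening edge. The number of reflections is $kLm_j+O(1)$, which is positive for large $k$. It is odd in the exceptional case and even otherwise.

These connecting reflections obey the outer billiards rule. Indeed, $v_j$ and $w_j$ win in the last step of the earlier passage and in the first step of the later one. The points at which we reflect in $v_j$ lie on the segment between the two places where $v_j$ is known to win, and the set where $v_j$ wins is convex. The same holds for $w_j$.

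So, for large $k_0$, the rounds $k_0,k_0+1,\dots$ fit together into a forward orbit. Round $k$ takes a number of reflections comparable to $k$. It stays a bounded distance from $kL(\Gamma \cup -\Gamma)$, and $\Gamma$ misses the origin. Hence the orbit escapes.

The winning inequalities hold with a uniform positive margin in the passages, and by convexity they hold with the same margin in between. If we move the initial point by a small vector, then every point of the orbit moves by plus or minus that vector. So a whole ball of initial points follows the same reflections and escapes. The images of this ball are congruent balls which tend to infinity, and their union is an open set of infinite volume. This completes the proof of the Density Theorem.

\medskip
\noindent
{\bf Remark:\/}
Each proof uses $n \geq 2$ in a visible way. In the Chain Theorem, the leading coordinates must grow faster than the others fall, and this is the inequality $2n-1>2$. In the Density Theorem, the pumps work in the space $\xi$, which is zero in the plane.

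\section{References}

\noindent
[{\bf ACT}] P. Albers, A. Chavez Caliz and S. Tabachnikov, {\it Outer symplectic billiard map at infinity}, J. Mod. Dyn. {\bf 22}:321--343 (2026).
\newline
[{\bf C}] B. V. Chirikov, {\it A universal instability of many-dimensional oscillator systems}, Phys. Rep. {\bf 52}:263--379 (1979).
\newline
[{\bf CH}] J. Chaidez and M. Hutchings, {\it Computing Reeb dynamics on 4d convex polytopes}, arXiv:2008.10111.
\newline
[{\bf DF}] D. Dolgopyat and B. Fayad, {\it Unbounded orbits for semicircular outer billiard}, Ann. Henri Poincar\'e {\bf 10}:357--375 (2009).
\newline
[{\bf GS}] E. Gutkin and N. Sim\'anyi, {\it Dual polygonal billiards and necklace dynamics}, Comm. Math. Phys. {\bf 143}:431--449 (1992).
\newline
[{\bf Ko}] R. Ko\l odziej, {\it The antibilliard outside a polygon}, Bull. Polish Acad. Sci. Math. {\bf 37}:163--168 (1989).
\newline
[{\bf M}] J. Moser, {\it Is the solar system stable?}, Math. Intelligencer {\bf 1}:65--71 (1978).
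\newline
[{\bf N}] B. H. Neumann, {\it Sharing ham and eggs}, Iota, Manchester University (1959).
\newline
[{\bf R}] P. Rabinowitz, {\it Periodic solutions of Hamiltonian systems}, Comm. Pure Appl. Math. {\bf 31}:157--184 (1978).
\newline
[{\bf S1}] R. E. Schwartz, {\it Unbounded orbits for outer billiards I}, J. Mod. Dyn. {\bf 1}:371--424 (2007).
\newline
[{\bf S2}] R. E. Schwartz, {\it Outer Billiards on Kites}, Annals of Math. Studies {\bf 171} (2009).
\newline
[{\bf S3}] R. E. Schwartz, {\it Introducing the plaid model}, arXiv:1506.01202.
\newline
[{\bf S4}] R. E. Schwartz, {\it The plaid model and outer billiards on kites}, arXiv:1511.09091.
\newline
[{\bf S5}] R. E. Schwartz, {\it Outer billiards and the pinwheel map}, arXiv:1004.3025.
\newline
[{\bf S6}] R. E. Schwartz, {\it Survey lecture on billiards}, Proceedings of the International Congress of Mathematicians (2022).
\newline
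[{\bf So}] A. Sorrentino, {\it Unbounded orbits in $C^1$-generic centrally symmetric strictly convex outer billiards}, arXiv:2610.06418.
\newline
[{\bf T}] S. Tabachnikov, {\it On the dual billiard problem}, Adv. Math. {\bf 115}:221--249 (1995).
\newline
[{\bf VS}] F. Vivaldi and A. Shaidenko, {\it Global stability of a class of discontinuous dual billiards}, Comm. Math. Phys. {\bf 110}:625--640 (1987).
\newline
[{\bf W}] A. Weinstein, {\it Periodic orbits for convex Hamiltonian systems}, Ann. of Math. {\bf 108}:507--518 (1978).

\end{document}
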